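\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cE{\mathcal{E}}
\newcommand\frZ{\mathfrak{Z}}
\newcommand\frz{\mathfrak{z}}
\newcommand\vp{\varphi}
\newcommand\one{\mathbf{1}}
\newcommand\br[1]{\langle #1\rangle}

\begin{document}

\title[The filtering density]{A short proof of the existence of the filtering density for jump diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nonlinear filtering, jump diffusions, conditional density}
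\subjclass[2020]{Primary 60G35; Secondary 60H10, 60G57}

\begin{abstract}
Davie, Germ and Gy\"ongy proved that the conditional density of the signal in a partially observed jump diffusion with Lipschitz coefficients exists at all times, and is weakly cadlag in $L_p$, if it starts in $L_p$ for some $p\geq2$. We give a short proof which does not use the filtering equations. The initial density is cut into small cubes, each cube is carried rigidly along one trajectory, and the overlaps of the cubes are counted. The proof works for all $p>1$ and needs neither differentiability of the jump coefficients nor moments of the initial value.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study a signal $X$ in $\bR^d$ and an observation $Y$ in $\bR^{d'}$ such that $Z=(X_t,Y_t)_{t\in[0,T]}$ solves
\begin{equation}\label{system}
\begin{split}
dX_t&=b(t,Z_t)\,dt+\sigma(t,Z_t)\,dW_t+\rho(t,Z_t)\,dV_t\\
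&\quad+\int_{\frZ_0}\eta(t,Z_{t-},\frz)\,\tilde N_0(d\frz,dt)
+\int_{\frZ_1}\xi(t,Z_{t-},\frz)\,\tilde N_1(d\frz,dt),\\
dY_t&=B(t,Z_t)\,dt+dV_t+\int_{\frZ_1}\frz\,\tilde N_1(d\frz,dt)
\end{split}
\end{equation}
on a complete filtered probability space $(\Omega,\cF,(\cF_t)_{t\in[0,T]},P)$. Here $(W,V)$ is an $\cF_t$-Wiener process in $\bR^{d_1+d'}$, and $N_0$, $N_1$ are independent $\cF_t$-Poisson random measures. Their characteristic measures $\nu_0$, $\nu_1$ are $\sigma$-finite and are defined on a separable measurable space $\frZ_0$ and on $\frZ_1=\bR^{d'}\setminus\{0\}$, respectively, and $\tilde N_i(d\frz,dt)=N_i(d\frz,dt)-\nu_i(d\frz)dt$. The coefficients are jointly measurable and have the dimensions required by \eqref{system}.

The question is whether the conditional distribution $P_t$ of $X_t$ given $(Y_s)_{s\leq t}$ has a density in $L_p$ if $P_0$ has one. Since $\sigma$ and $\eta$ may vanish, no smoothing by the noise is available.

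For continuous diffusions the filtering density was studied by Krylov and Rozovskii \cite{KR} in the non-degenerate case, and by Rozovskii \cite{R} in the degenerate case with smooth coefficients. Kurtz and Xiong \cite{KX} treated bounded Lipschitz coefficients and $p=2$, by estimating Gaussian mollifications of the unnormalised conditional distribution. For the system \eqref{system} the filtering equations are derived in \cite{GG1}. The existence of the density in $L_p$, $p\geq2$, is the main theorem of Davie, Germ and Gy\"ongy \cite{DGG}, and Sobolev regularity is obtained in \cite{GG3}. The proof in \cite{DGG} extends the estimates of \cite{KX} to even integers $p$ through an It\^o formula for $L_p$-norms. It reaches the general case by solving smoothed stochastic integro-differential equations, interpolating between even exponents, and removing truncations of the coefficients and of the initial density.

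We prove the theorem of \cite{DGG}, under fewer hypotheses, by a counting argument. After Girsanov's transformation the signal can be started from any point with the same driving noise. We cut the initial density into cubes of side $h$ and translate each piece along the trajectory issued from a corner of its cube. Translations preserve $L_p$-norms, so, apart from the likelihood weights, the norm of the sum can grow only through overlaps. By It\^o's formula, the probability that the cubes with corners $hj$ and $hk$ ever meet decays faster than any power of $|j-k|$, uniformly in $h$. Hence the number of cubes that meet a given one has moments bounded independently of $h$, and it remains to let $h\to0$.

Several ingredients are classical. The representation of $P_t$ in Section \ref{sec measure} is the Kallianpur--Striebel formula \cite{KS}, and weighted particles with a common noise are the starting point of \cite{KX}. Lemma \ref{lemma two point} is the two-point estimate by which Fujiwara and Kunita \cite{FK}, \cite{Ku} show that stochastic flows are injective; see also \cite{LM}. We include its proof. Blobs carried by particles started on a lattice are a basic tool of deterministic particle methods \cite{Ra}, and distances between particles are used together with discrete density bounds in \cite{HJ}. For flows with jumps, $L_p$-bounds on transported measures are proved by Zhang \cite{Zh} by smoothing the coefficients and estimating Jacobian determinants, when the jump coefficient has a small Lipschitz constant. Our contribution is Lemma \ref{lemma cubes}, in which the number of overlaps takes the place of the inverse Jacobian, and the resulting proof of the theorem.

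Section \ref{sec main} states the assumptions and the theorem. Section \ref{sec measure} constructs the unnormalised conditional distribution. The two estimates are in Section \ref{sec estimates}, and the proof is completed in Section \ref{sec proof}.

Finally, some notation. We write $L_p=L_p(\bR^d)$, $(u,\vp)=\int u\vp\,dx$, $\mu(\vp)=\int\vp\,d\mu$ and $\br{x}=(1+|x|^2)^{1/2}$. Matrices carry the Hilbert--Schmidt norm. The spaces $C_b$ and $C_0^\infty$ consist of the bounded continuous functions and of the compactly supported smooth functions on $\bR^d$. A measure-valued process is weakly cadlag if almost surely its integrals against all $\vp\in C_b$ are cadlag in $t$. An $L_p$-valued process is weakly cadlag if almost surely its paths are cadlag in the weak topology of $L_p$. The $\sigma$-algebra generated by $(Y_s)_{s\leq t}$ and the null sets is denoted by $\cF^Y_t$. We may and do assume that $(\cF_t)$ is right-continuous and that $\cF_0$ contains the null sets. Suprema in $t$ are over $[0,T]$.

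\section{Formulation of the main result}\label{sec main}

It is convenient to treat the two jump terms as one. Let $\frZ$ be the disjoint union of $\frZ_0$ and $\frZ_1$. Define $(N,\tilde N,\nu,f)$ to be $(N_0,\tilde N_0,\nu_0,\eta)$ on $\frZ_0$ and $(N_1,\tilde N_1,\nu_1,\xi)$ on $\frZ_1$. Being independent, $N_0$ and $N_1$ almost surely have no common jump times, so $N$ is an $\cF_t$-Poisson random measure with characteristic measure $\nu$.

Below, $K$, $K_0$, $K_1$, $K_\ell$ and $L$ are nonnegative constants, $\ell\in L_2(\frZ,\nu)$ is a nonnegative function, and the inequalities are required for all values of the variables.

\begin{assumption}\label{ass SDE}
(i) Each of $b$, $B$, $\sigma$, $\rho$ is Lipschitz in $z\in\bR^{d+d'}$ with constant $L$, and
$$
|f(t,z,\frz)-f(t,z',\frz)|\leq\ell(\frz)|z-z'|.
$$
(ii) We have $|B|\leq K$, $\int_{\frZ_1}|\frz|^2\,\nu_1(d\frz)<\infty$, and
$$
|b(t,z)|+|\sigma(t,z)|+|\rho(t,z)|\leq K_0+K_1|z|,
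\qquad
|f(t,z,\frz)|\leq\ell(\frz)(K_0+K_1|z|).
$$
(iii) $Z_0$ is $\cF_0$-measurable.
\end{assumption}

\begin{assumption}\label{ass bounded}
The function $\ell$ is bounded by $K_\ell$.
\end{assumption}

\begin{assumption}\label{ass jumps}
(i) For some $\lambda\in(0,1]$ and all $\theta\in[0,1]$,
$$
\big|x-x'+\theta\big(f(t,x,y,\frz)-f(t,x',y,\frz)\big)\big|\geq\lambda|x-x'|.
$$
(ii) The product $\rho B$ is Lipschitz in $x\in\bR^d$ with constant $L$.
\end{assumption}

Under Assumption \ref{ass SDE} the system \eqref{system} has a unique solution. By $(P_t)_{t\in[0,T]}$ we mean the weakly cadlag version of the conditional distributions $P(X_t\in dx|\cF^Y_t)$. It is constructed in Lemma \ref{lemma mu}, and by right-continuity it is unique up to indistinguishability.

\begin{theorem}\label{theorem main}
Let Assumptions \ref{ass SDE}, \ref{ass bounded} and \ref{ass jumps} hold, and let $p\in(1,\infty)$. Suppose that $P_0$ almost surely has a density $\pi_0\in L_p$. Then there is an $\cF^Y_t$-adapted weakly cadlag $L_p$-valued process $(\pi_t)_{t\in[0,T]}$ such that almost surely
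$$
P_t(dx)=\pi_t(x)\,dx\quad\text{for all $t\in[0,T]$}.
$$
\end{theorem}

\begin{remark}
This contains Theorem 2.1 of \cite{DGG}. With $\ell=\bar\eta$ on $\frZ_0$ and $\ell=\bar\xi$ on $\frZ_1$, our assumptions follow from Assumptions 2.1, 2.2 and 2.4(ii),(iii) there. We do not need the moment conditions of their Assumption 2.3, the differentiability in their Assumption 2.4(i), or the conditions $p\geq2$ and $\E|\pi_0|^p_{L_p}<\infty$.
\end{remark}

The hypotheses of Theorem \ref{theorem main} are in force from now on, and $\pi_0$ is taken nonnegative and $\cF^Y_0\otimes\mathcal B(\bR^d)$-measurable. The letter $C$ stands for constants that depend only on $d$, $T$, $K$, $L$, $K_\ell$, $\lambda$, $|\ell|_{L_2}$ and the exponent ($p$ or $r$) under discussion.

\section{The unnormalised conditional distribution}\label{sec measure}

The material of this section is standard. With $Y_{0-}=Y_0$, put
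\begin{gather*}
a_t(x)=(b-\rho B)(t,x,Y_{t-}),\qquad g_t(x)=(\sigma,\rho)(t,x,Y_{t-}),\\
B_t(x)=B(t,x,Y_{t-}),\qquad f_t(x,\frz)=f(t,x,Y_{t-},\frz),
\end{gather*}
and define
$$
\tilde V_t=V_t+\int_0^tB_s(X_s)\,ds,\qquad w=(W,\tilde V),
$$
\begin{equation}\label{Gamma}
\Gamma_t=\exp\Big(\int_0^tB_s(X_s)\,d\tilde V_s-\tfrac12\int_0^t|B_s(X_s)|^2\,ds\Big).
\end{equation}
The process $\gamma=1/\Gamma$ solves $d\gamma_t=-\gamma_tB_t(X_t)\,dV_t$, and it is a martingale because $B$ is bounded. So $dQ=\gamma_T\,dP$ defines a probability measure $Q$ equivalent to $P$. We have $dP=\Gamma_t\,dQ$ on $\cF_t$, and in particular $Q=P$ on $\cF_0$.

\begin{lemma}\label{lemma Girsanov}
Under $Q$, $w$ is a Wiener process and $N$ is a Poisson random measure with characteristic measure $\nu$. For each $s$, the increments of $(w,N)$ after time $s$ are independent of $\cF_s$.
\end{lemma}

\begin{proof}
This is Girsanov's theorem. Let $c\in\bR^{d_1+d'}$, and let $\psi$ be a real simple function on $\frZ$ that vanishes outside a set of finite measure. Set $\kappa=\frac12|c|^2+\int_\frZ(1-e^{\mathrm i\psi})\,d\nu$ and
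$$
\cE_t=\exp\Big(\mathrm i\,c\cdot w_t+\mathrm i\int_0^t\!\int_\frZ\psi\,dN+\kappa t\Big).
$$
By It\^o's formula $\gamma\cE$ is a local martingale under $P$. As $\cE$ is bounded, it is a martingale under $Q$. The identity $\E_Q(\cE_t/\cE_s|\cF_s)=1$, $s\leq t$, shows that the conditional characteristic function of the increments of $(w,N)$ over $(s,t]$ is the required nonrandom one.
\end{proof}

In the new notation the observation is
\begin{equation}\label{Y}
Y_t=Y_0+\tilde V_t+\int_0^t\!\int_{\frZ_1}\frz\,\tilde N_1(d\frz,ds).
\end{equation}

\begin{lemma}\label{lemma mu}
There is a weakly cadlag process $(\mu_t)_{t\in[0,T]}$ of finite measures, with $\mu_t(\one)$ strictly positive and continuous in $t$, such that for each $t$ and each bounded Borel function $\vp$, almost surely
\begin{equation}\label{mu}
\mu_t(\vp)=\E_Q(\Gamma_t\vp(X_t)|\cF^Y_T)=\E_Q(\Gamma_t\vp(X_t)|\cF^Y_t).
\end{equation}
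The process $P_t=\mu_t/\mu_t(\one)$ is a weakly cadlag version of $P(X_t\in dx|\cF^Y_t)$.
\end{lemma}

\begin{proof}
The pair $(X,\Gamma)$ takes values in the Polish space $D([0,T];\bR^d)\times C([0,T];(0,\infty))$. Let $\Pi$ be its regular conditional distribution under $Q$ given $\cF^Y_T$, and put
$$
\mu_t(\vp)=\int\mathbf g_t\,\vp(\mathbf x_t)\,\Pi(d\mathbf x,d\mathbf g).
$$
Since $\E_Q\Gamma_T^2\leq e^{K^2T}$, Doob's inequality gives $\E_Q\sup_t\Gamma_t<\infty$. After changing $\Pi$ on a null set, we therefore have $\int\sup_t\mathbf g_t\,d\Pi<\infty$ for every $\omega$. The path properties now follow by dominated convergence, and the first equality in \eqref{mu} holds by construction. The second holds because, by \eqref{Y} and Lemma \ref{lemma Girsanov}, the increments of $Y$ after time $t$ are independent of $\cF_t$ under $Q$. The last assertion is Bayes' formula.
\end{proof}

Next, $X$ solves the equation
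\begin{equation}\label{U}
dU_t=a_t(U_t)\,dt+g_t(U_t)\,dw_t+\int_\frZ f_t(U_{t-},\frz)\,\tilde N(d\frz,dt).
\end{equation}
Its coefficients $a$, $g$ and $f$, the last viewed as a function with values in $L_2(\frZ,\nu)$, are predictable and Lipschitz in $x$ with nonrandom constants. Their values at $x=0$ are almost surely bounded on $[0,T]$. Under these conditions It\^o's existence and uniqueness theorem (see \cite{GK}) gives a unique adapted cadlag solution for every $\cF_0$-measurable initial value $\zeta$. We denote it by $X^\zeta$, and define $\Gamma^\zeta$ by \eqref{Gamma} with $X^\zeta$ in place of $X$, keeping $Y$ and $\tilde V$ unchanged. By uniqueness $(X,\Gamma)=(X^{X_0},\Gamma^{X_0})$. Also by uniqueness, if $\zeta$ takes countably many values, then
\begin{equation}\label{local}
(X^\zeta,\Gamma^\zeta)=(X^x,\Gamma^x)\quad\text{almost surely on $\{\zeta=x\}$}.
\end{equation}

Let $\cG$ be generated by $Y_0$, $w$, $N$ and the null sets. Then $\cF^Y_T\subset\cG$ by \eqref{Y}. For nonrandom $x$ the processes $X^x$ and $\Gamma^x$ are $\cG$-measurable, since \eqref{U} can then be solved in the filtration generated by $Y_0$, $w$ and $N$. Under $Q$ the pair $(w,N)$ is independent of $\cF_0$, and $Q=P$ on $\cF_0$. So the conditional distribution of $X_0$ given $\cG$ under $Q$ is still $\pi_0(x)\,dx$. Consequently
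\begin{equation}\label{freeze}
\E_Q(H(X_0)|\cG)=\int_{\bR^d}H(x)\pi_0(x)\,dx
\end{equation}
for every $\cG\otimes\mathcal B(\bR^d)$-measurable $H$ with $\E_Q|H(X_0)|<\infty$.

\section{$L_p$-estimates}\label{sec estimates}

\begin{lemma}\label{lemma two point}
Let $r\in\bR$ and $h>0$. Let $\zeta,\zeta'$ be $\cF_0$-measurable initial values, and put $\Delta_t=(X^\zeta_t-X^{\zeta'}_t)/h$. Then
$$
\E_Q\big(\sup_t\br{\Delta_t}^r\,\big|\,\cF_0\big)\leq C\br{\Delta_0}^r,
\qquad
\E_Q\big(\sup_t(\Gamma^\zeta_t)^r\,\big|\,\cF_0\big)\leq C,
$$
where $C$ does not depend on $h$, $\zeta$ or $\zeta'$.
\end{lemma}

\begin{proof}
Let $F(x)=\br{x}^{r/2}$. We claim that both $R_t=F(\Delta_t)/F(\Delta_0)$ and $R_t=(\Gamma^\zeta_t)^{r/2}$ satisfy an equation
\begin{equation}\label{R}
dR_t=R_{t-}\Big(\alpha_t\,dt+\beta_t\,dw_t+\int_\frZ\delta_t(\frz)\,\tilde N(d\frz,dt)\Big),\qquad R_0=1,
\end{equation}
with predictable coefficients such that $|\alpha|+|\beta|\leq C$ and $|\delta|\leq C\ell$. For the second process this is immediate from It\^o's formula and $|B|\leq K$.

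For the first, write
$$
d\Delta_t=\hat a_t\,dt+\hat g_t\,dw_t+\int_\frZ\hat f_t(\frz)\,\tilde N(d\frz,dt),
$$
where $\hat a_t=(a_t(X^\zeta_{t-})-a_t(X^{\zeta'}_{t-}))/h$, and $\hat g$, $\hat f$ are defined likewise. Abbreviate $\Delta=\Delta_{t-}$. Our assumptions give $|\hat a|+|\hat g|\leq C|\Delta|$, $|\hat f|\leq\ell|\Delta|$, and
$$
\lambda\br{\Delta}\leq\br{\Delta+\theta\hat f}\leq(1+K_\ell)\br{\Delta}\quad\text{for $\theta\in[0,1]$}.
$$
Since $|D^mF(x)|\leq C\br{x}^{r/2-m}$ for $m=1,2$, it follows by Taylor's formula that
\begin{align*}
|DF(\Delta)|\,(|\hat a|+|\hat g|)+|D^2F(\Delta)|\,|\hat g|^2&\leq CF(\Delta),\\
|F(\Delta+\hat f)-F(\Delta)|&\leq C\ell F(\Delta),\\
|F(\Delta+\hat f)-F(\Delta)-DF(\Delta)\hat f|&\leq C\ell^2F(\Delta).
\end{align*}
These bound all the integrands in It\^o's formula for $F(\Delta_t)$. As $\ell^2$ is $\nu$-integrable, the claim follows.

Now let $A\in\cF_0$ and $\tau=\inf\{t:R_t\geq n\}\wedge T$ for an integer $n\geq2$. Put $m(t)=\E_Q\one_A\sup_{s\leq t\wedge\tau}R_s^2$. By \eqref{R}, the Cauchy--Schwarz and Doob inequalities and It\^o's isometry,
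$$
m(t)\leq4Q(A)+C\,\E_Q\one_A\int_0^{t\wedge\tau}R_{s-}^2\,ds\leq4Q(A)+C\int_0^tm(s)\,ds.
$$
The middle expression is finite, so Gronwall's lemma gives $m(T)\leq CQ(A)$. Letting $n\to\infty$ we get $\E_Q(\sup_tR_t^2|\cF_0)\leq C$, which proves both estimates.
\end{proof}

For a random variable $U$ and $r\geq1$ we write
$$
\|U\|_r=\big(\E_Q(|U|^r|\cF^Y_0)\big)^{1/r}.
$$
These conditional norms satisfy the inequalities of H\"older and Minkowski, and nonnegative $\cF^Y_0$-measurable factors can be taken out of them.

For $h>0$ partition $\bR^d$ into the cubes $I^j=hj+[0,h)^d$, $j\in\bZ^d$, and define
\begin{equation}\label{v}
v^h_t(x)=\sum_{j\in\bZ^d}\Gamma^{hj}_t\,(\pi_0\one_{I^j})\big(x-X^{hj}_t+hj\big).
\end{equation}
Thus the part of $\pi_0$ lying in $I^j$ is moved to the cube $I^j_t=X^{hj}_t+[0,h)^d$ and given the weight $\Gamma^{hj}_t$. The next lemma is the main step of the proof.

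\begin{lemma}\label{lemma cubes}
For each $h>0$ there is a random variable $S_h$ such that almost surely
$$
\sup_t|v^h_t|^p_{L_p}\leq S_h\qquad\text{and}\qquad\|S_h\|_2\leq C|\pi_0|^p_{L_p},
$$
where $C$ does not depend on $h$.
\end{lemma}

\begin{proof}
Let $\Delta^{jk}_t=(X^{hj}_t-X^{hk}_t)/h$, so that $\Delta^{jk}_0=j-k$. If $I^j_t$ meets $I^k_t$, then $\br{\Delta^{jk}_t}^2\leq1+d$. Hence, at every time $t$, the number of $k$ for which $I^k_t$ meets $I^j_t$ is at most
$$
n_j:=(1+d)^d\sum_{k\in\bZ^d}\sup_t\br{\Delta^{jk}_t}^{-2d}.
$$
Put also $G_j=\sup_t\Gamma^{hj}_t$. By Minkowski's inequality and Lemma \ref{lemma two point}, with $r=-8dp$ and $r=4p$,
\begin{equation}\label{n}
\|n_j\|_{4p}\leq C\sum_{k\in\bZ^d}\br{j-k}^{-2d}\leq C,
\qquad\|G_j\|_{4p}\leq C.
\end{equation}
In particular, all the $n_j$ are almost surely finite.

Fix $t$ and $x$. Let $c_j$ be the $j$-th term in \eqref{v}, and let $J=\{j:x\in I^j_t\}$. Then $c_j=0$ for $j\notin J$, and $1\leq\#J\leq n_j$ for each $j\in J$. By H\"older's inequality,
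$$
v^h_t(x)^p\leq(\#J)^{p-1}\sum_{j\in J}c_j^p\leq\sum_{j\in\bZ^d}n_j^pc_j^p.
$$
Integrating in $x$ and using the translation invariance of Lebesgue measure, we get for all $t$
$$
|v^h_t|^p_{L_p}\leq S_h:=\sum_{j\in\bZ^d}(n_jG_j)^p\int_{I^j}\pi_0^p\,dx.
$$
The integrals here are $\cF^Y_0$-measurable. So by the Minkowski and H\"older inequalities and \eqref{n},
\[
\|S_h\|_2\leq\sum_{j\in\bZ^d}\|n_j\|^p_{4p}\|G_j\|^p_{4p}\int_{I^j}\pi_0^p\,dx\leq C|\pi_0|^p_{L_p}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{theorem main}}\label{sec proof}

\begin{proof}[Proof of Theorem \ref{theorem main}]
Let $q=p/(p-1)$. We first bound an approximation of $\mu_t(\vp)$ in terms of $|\vp|_{L_q}$, then pass to the limit, and finally treat all $t$ at once.

\smallskip\noindent\textbf{Step I.}
Fix $t\in[0,T]$ and $\vp\in C_0^\infty$. Let $\zeta_h=hj$ on $\{X_0\in I^j\}$, and set
$$
\bar X^h_t=X^{\zeta_h}_t+X_0-\zeta_h,\qquad
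\bar\Gamma^h_t=\Gamma^{\zeta_h}_t,\qquad
\mu^h_t(\vp)=\E_Q\big(\bar\Gamma^h_t\vp(\bar X^h_t)\big|\cF^Y_T\big).
$$
By \eqref{local} we have $\bar\Gamma^h_t\vp(\bar X^h_t)=H(X_0)$, where
$$
H(x)=\sum_{j\in\bZ^d}\one_{I^j}(x)\,\Gamma^{hj}_t\,\vp\big(X^{hj}_t+x-hj\big).
$$
This function is $\cG\otimes\mathcal B(\bR^d)$-measurable, and $H(X_0)$ is $Q$-integrable by Lemma \ref{lemma two point}. So \eqref{freeze}, and a translation in each term, give
$$
\E_Q\big(\bar\Gamma^h_t\vp(\bar X^h_t)\big|\cG\big)=(v^h_t,\vp).
$$
By Lemma \ref{lemma cubes}, $|(v^h_t,\vp)|\leq S_h^{1/p}|\vp|_{L_q}$. Since $\cF^Y_T\subset\cG$, it follows that almost surely
\begin{equation}\label{Mh}
|\mu^h_t(\vp)|\leq M_h|\vp|_{L_q},\qquad\text{where } M_h:=\E_Q\big(S_h^{1/p}\big|\cF^Y_T\big).
\end{equation}
The variable $M_h$ does not depend on $t$ or $\vp$. By Jensen's inequality and Lemma \ref{lemma cubes},
$$
\|M_h\|_{2p}\leq\|S_h\|_2^{1/p}\leq C|\pi_0|_{L_p}.
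$$

\smallskip\noindent\textbf{Step II.}
Since $|\zeta_h-X_0|\leq\sqrt d\,h$, Lemma \ref{lemma two point} with $r=2$ yields
$$
\E_Q\sup_s|X^{\zeta_h}_s-X_s|^2\leq Ch^2,\qquad\E_Q|\bar X^h_t-X_t|^2\leq Ch^2.
$$
As $B$ is bounded and Lipschitz, \eqref{Gamma} and It\^o's isometry then give
$$
\E_Q|\log\bar\Gamma^h_t-\log\Gamma_t|^2\leq Ch^2.
$$
The second moments of $\bar\Gamma^h_t$ and $\Gamma_t$ are at most $C$. Using $|e^u-e^v|\leq(e^u+e^v)|u-v|$, the Cauchy--Schwarz inequality and \eqref{mu}, we obtain
$$
\E_Q|\mu^h_t(\vp)-\mu_t(\vp)|
\leq\E_Q\big|\bar\Gamma^h_t\vp(\bar X^h_t)-\Gamma_t\vp(X_t)\big|
\leq Ch\,\big(\sup|\vp|+\sup|D\vp|\big).
$$
This is summable along $h=2^{-n}$, so $\mu^h_t(\vp)\to\mu_t(\vp)$ almost surely along this sequence. Let $M=\liminf_{n\to\infty}M_{2^{-n}}$. By Fatou's lemma
\begin{equation}\label{M}
\|M\|_{2p}\leq C|\pi_0|_{L_p}<\infty,
\end{equation}
so $M$ is almost surely finite. By \eqref{Mh}, for each $t$ and each $\vp\in C_0^\infty$, almost surely
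\begin{equation}\label{dual}
|\mu_t(\vp)|\leq M|\vp|_{L_q}.
\end{equation}

\smallskip\noindent\textbf{Step III.}
Choose a countable set $\Phi\subset C_0^\infty$ such that each $\vp\in C_0^\infty$ is a uniform limit of functions from $\Phi$ supported in a common ball. On an event $\Omega'$ of probability one, $M$ is finite and \eqref{dual} holds for all $\vp\in\Phi$, for all rational $t\in[0,T]$ and for $t=T$. By approximation in $\vp$ and right-continuity in $t$, it holds on $\Omega'$ for all $\vp\in C_0^\infty$ and all $t\in[0,T]$.

Fix $\omega\in\Omega'$. Since $L_p$ is the dual of $L_q$, for every $t$ there is $u_t\in L_p$ with $|u_t|_{L_p}\leq M$ and $(u_t,\vp)=\mu_t(\vp)$ for all $\vp\in C_0^\infty$. Thus $\mu_t(dx)=u_t(x)\,dx$. The function $t\mapsto(u_t,\vp)$ is cadlag for $\vp\in C_0^\infty$. By the uniform bound and the density of $C_0^\infty$ in $L_q$, it is cadlag for all $\vp\in L_q$. The left limits define bounded functionals on $L_q$, that is, elements of $L_p$. Hence $u$ is weakly cadlag in $L_p$.

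Set $u=0$ outside $\Omega'$. By \eqref{mu}, $\mu_t(\one)$ and $(u_t,\vp)$, $\vp\in C_0^\infty$, are $\cF^Y_t$-measurable. Since $L_p$ is separable, so is $u_t$. Finally, $\mu_t(\one)$ is strictly positive and continuous in $t$, so $\pi_t=u_t/\mu_t(\one)$ has all the stated properties.
\end{proof}

The proof also gives the estimate for the unnormalised density obtained in \cite{DGG}, under the original measure $P$.

\begin{corollary}
Under the hypotheses of Theorem \ref{theorem main}, the density $u_t=d\mu_t/dx$ satisfies
$$
\E\big(\sup_t|u_t|^p_{L_p}\,\big|\,\cF^Y_0\big)\leq C|\pi_0|^p_{L_p}\quad\text{almost surely}.
$$
\end{corollary}

\begin{proof}
By weak right-continuity the supremum may be taken over a countable set, so it is measurable, and by Step III it is at most $M^p$. Since $Q=P$ on $\cF_0$, Bayes' formula, Lemma \ref{lemma two point} and \eqref{M} give
\[
\E(M^p|\cF^Y_0)=\E_Q(\Gamma_TM^p|\cF^Y_0)\leq\|\Gamma_T\|_2\|M\|^p_{2p}\leq C|\pi_0|^p_{L_p}.\qedhere
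\]
\end{proof}

\end{document}
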